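\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[pro]{Remark}
\newtheorem{ex}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\id}{\mathfrak{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\gld}{\operatorname{gld}}
\newcommand{\phd}{\operatorname{\phi dim}}
\newcommand{\Hl}{(\mathrm{H}_l)}
\newcommand{\Hr}{(\mathrm{H}_r)}
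\newcommand{\tri}[3]{\left(\begin{smallmatrix}#1&0\\#2&#3\end{smallmatrix}\right)}

\begin{document}
\title[Gluing the Igusa-Todorov dimension]{Gluing the Igusa-Todorov dimension\\ along an idempotent ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\id=\Lambda e\Lambda$ be a strong idempotent ideal of an artin algebra $\Lambda$, of finite projective dimension on both sides. Gatica, Lanzilotta and Platzeck showed that $\Lambda$ has finite $\phi$ dimension if one of $e\Lambda e$, $\Lambda/\id$ has finite global dimension and the other has finite $\phi$ dimension. We replace finite global dimension by Hom-finiteness of the singularity category, provided that a certain adjoint functor exists, as it always does in their situation. For Gorenstein algebras we obtain explicit bounds. We also prove two converses: over a field Hom-finiteness is necessary, and without the adjoint finite global dimension is necessary. A general gluing inequality stated in the literature turns out to fail for an algebra of dimension eight.
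\end{abstract}

\maketitle

\section{Introduction}

Unless we say otherwise, algebras are artin algebras over a commutative artinian ring $R$, modules are finitely generated left modules, and functors are $R$-linear.

The supremum $\phd\Lambda$ of the function $\phi$ of Igusa and Todorov \cite{IT} lies between the finitistic and the global dimension of $\Lambda$, and it can be infinite \cite{BM1,HI}. Let $\id=\Lambda e\Lambda$, with $e^2=e$, be a strong idempotent ideal in the sense of \cite{APT}, so that $\Lambda/\id$-modules have the same Ext groups over $\Lambda/\id$ as over $\Lambda$. Put
$$\Gamma=e\Lambda e,\qquad \Delta=\Lambda/\id,\qquad r=\pd({}_\Lambda\Delta),\qquad s=\pd(\Delta_\Lambda).$$
When $r$ and $s$ are finite we call $(\Lambda,\id)$ a {\it gluing}, with {\it corner} $\Gamma$ and {\it factor} $\Delta$. For a gluing, Gatica, Lanzilotta and Platzeck proved that $\phd\Delta\leq\phd\Lambda$ (\cite{GLP}, Theorem 4.3). In the other direction, their Propositions 4.10 and 4.16, applied to $\Lambda^{op}$, give
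\begin{align*}
\phd\Lambda&\leq s+\max\{\gld\Gamma+1,\ \phd\Delta+r\},\\
\phd\Lambda&\leq s+\max\{\phd\Gamma,\ \gld\Delta+r+1\}.
\end{align*}
So finiteness of the $\phi$ dimension passes from one of $\Gamma$, $\Delta$ to $\Lambda$ when the other has finite global dimension. We determine how far this last hypothesis can be weakened.

For the finitistic dimension no such hypothesis is needed \cite{H2}. For the $\phi$ dimension, Barrios and Mata proved gluing theorems under conditions on the quiver and the relations \cite{BM1,BM2}. Qin \cite{Q} extended to recollements the lower bounds for $\phd\Lambda$, generalizing the derived invariance proved in \cite{FLM}. Theorem II(c) of \cite{Q} (see also \cite{BLM}, Theorem 7.8) states an upper bound too, which for a gluing reads
\begin{equation}\label{qin}
\phd\Lambda\leq\max\{\phd\Gamma,\ \phd\Delta+r+s\}.
\end{equation}
This inequality is false in general. In Example \ref{eight}, which can be checked independently of the rest of the paper, its right side is $1$ and its left side is infinite. The upper bound stated in \cite{LV} for matrix algebras with projective bimodules fails as well (Example \ref{radtwo}).

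What does hold is governed by the singularity categories $\Sg(\Gamma)$ and $\Sg(\Delta)$, both of which embed in $\Sg(\Lambda)$. Our main result, Theorem \ref{main}, is the following. {\it Let $C$ be one of the algebras $\Gamma$, $\Delta$ and let $A$ be the other. If $\Sg(C)$ is Hom-finite and the embedding $\Sg(A)\to\Sg(\Lambda)$ has a left and a right adjoint, then $\phd\Lambda$ is finite if and only if $\phd A$ is finite.} One of the two adjoints always exists. The situation of \cite{GLP} is the case $\Sg(C)=0$, in which both do. The theorem allows $C$ to be any Gorenstein algebra \cite{Bu} or any Nakayama algebra \cite{CY}. The second adjoint exists under a perfectness condition which is easy to test. Under that condition we give explicit bounds when $C$ is Gorenstein, one of which is \eqref{qin} (Theorem \ref{bounds}).

Then we fix $C$ and let the gluing vary, and show that neither hypothesis can be omitted for any choice of $C$. Over a field, the theorem holds for $C$ {\it only if} $\Sg(C)$ is Hom-finite (Theorem \ref{conv1}). If the adjoint is not required, it holds for $C$ {\it only if} $\gld C$ is finite, even when $A$ is assumed selfinjective (Theorem \ref{conv2}).

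The proofs use two tools. The first is that $\phd\Lambda$ bounds the number of syzygies needed to kill a morphism which vanishes in $\Sg(\Lambda)$. The second, developed in Section 3, is the singularity category of the category of sequences of modules, which turns the existence of uniform bounds into properties of one triangle functor.

\section{Preliminaries}

Let $A$ be an algebra. We write $D$ for the usual duality and $\sHom$ for morphisms modulo those factoring through a projective. Let $K$ be the free abelian group on the isomorphism classes of indecomposable nonprojective $A$-modules, and let $\langle M\rangle$ be the subgroup generated by the summands of a module $M$. The syzygy $\Omega$ acts on $K$, and $\phi(M)$ is the least $d\geq0$ such that $\Omega$ is injective on $\Omega^n\langle M\rangle$ for all $n\geq d$. Every element of $K$ has the form $[X]-[Y]$. So $\phd A\leq d$ means that whenever $\Omega^nX$ and $\Omega^nY$ are stably isomorphic for some $n$, so are $\Omega^dX$ and $\Omega^dY$. In particular $\phd A$ bounds the finite projective dimensions, and it is zero for selfinjective $A$. The dimension attached to the second function $\psi$ of \cite{IT} lies between $\phd A$ and $2\phd A$, so all our finiteness statements hold for it too.

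Differentials of complexes have degree $-1$. Put $\D(A)=D^b(\modu A)$. An object $X$ of $\D(A)$, and in particular a module, will be identified with a chosen projective resolution, not necessarily minimal. We write $X_{<n}$ for the subcomplex formed by the terms of degree less than $n$, and set
$$X_{\geq n}=X/X_{<n},\qquad \Omega^nX=\mathrm{Coker}(X_{n+1}\to X_n),\qquad h(X)=\sup\{i: H_iX\neq0\}.$$
The module $\Omega^nX$ is well defined up to stable isomorphism, and $X_{\geq n}\simeq(\Omega^nX)[n]$ for $n\geq h(X)$. A complex $Q$ is {\it perfect} if it is isomorphic to a bounded complex of projectives, and $\pd Q\leq n$ if this complex can be chosen in degrees $\leq n$. If $\pd Q<n$ then $\Hom(Q,X_{\geq n})=0$. Moreover, the $n$th syzygy of the cone of a map $Q\to X$ is then $\Omega^nX\oplus Q_{n-1}$. Hence
\begin{equation}\label{cone}
\pd\mathrm{Cone}(X\to Y)\leq n\ \Longrightarrow\ \Omega^nX\text{ and }\Omega^nY\text{ are stably isomorphic.}
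\end{equation}

The {\it singularity category} $\Sg(A)$ is the Verdier quotient of $\D(A)$ by the perfect complexes. It is zero exactly when $\gld A<\infty$, and it is called {\it Hom-finite} if its Hom groups have finite length over $R$. In $\Sg(A)$ we have $X\simeq(\Omega^nX)[n]$ for $n\geq h(X)$, and
\begin{equation}\label{colim}
\Hom_{\Sg(A)}(X,Y)=\varinjlim_n\Hom_{\D(A)}(X,Y_{\geq n})=\varinjlim_n\sHom(\Omega^nX,\Omega^nY),
\end{equation}
the last description being compatible with composition. These facts hold in any abelian category with enough projectives \cite{KV,Be}. Thus $\phd A\leq d$ if and only if modules which are isomorphic in $\Sg(A)$ have stably isomorphic $d$th syzygies.

The next lemma passes from objects to morphisms. Its length count is a stable version of Miyata's splitting criterion \cite{M}.

\begin{lem}\label{kill}
Let $d=\phd A<\infty$ and let $X,Y\in\D(A)$ satisfy $h(X),h(Y)\leq m$. If a morphism $f:X\to Y[1]$ of $\D(A)$ vanishes in $\Sg(A)$, then its composite with $Y[1]\to Y_{\geq m+d}[1]$ vanishes in $\D(A)$.
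\end{lem}
\begin{proof}
Put $n=m+d$, and take a degreewise split exact sequence $0\to Y\to E\to X\to0$ with connecting morphism $f$. Then $h(E)\leq m$, and $E\simeq X\oplus Y$ in $\Sg(A)$. So the modules $\Omega^mE$ and $\Omega^mX\oplus\Omega^mY$ are isomorphic in $\Sg(A)$, and therefore $\Omega^nE$ is stably isomorphic to $\Omega^nX\oplus\Omega^nY$.

The sequence $0\to Y_{\geq n}\to E_{\geq n}\to X_{\geq n}\to0$ is a shifted resolution of an exact sequence $0\to\Omega^nY\to\Omega^nE\to\Omega^nX\to0$. Apply $\sHom(\Omega^nX,-)$ to the latter. The result is exact in the middle, and the length of its middle term is the sum of the other two lengths. So its last map is onto, and $\Omega^nE\to\Omega^nX$ splits. Hence the connecting morphism $X_{\geq n}\to Y_{\geq n}[1]$ is zero, and the composite in the statement factors through it.
\end{proof}

A ring $E$ has {\it stable range one} if $aE+bE=E$ implies that $a+bc$ is a unit for some $c\in E$. Artinian rings have this property, by a theorem of Bass (\cite{L}, 20.9), and it clearly passes to products and to direct limits. We recall a standard consequence, which we also use in its dual form.

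\begin{lem}\label{unit}
Let $f:V\to K$ and $f':V'\to K$ be morphisms in an additive category, each of which factors through the other. If $V\simeq V'$ and $\End(V)$ has stable range one, then $f=f'u$ for an isomorphism $u$.
\end{lem}
\begin{proof}
We may assume $V=V'$. Let $f=f'a$ and $f'=fa'$. Then $f'(1-aa')=0$, and there is a unit of the form $u=a+(1-aa')c$.
\end{proof}

\section{Torsion pairs in singularity categories}

By a {\it torsion pair} in a triangulated category $\mathcal T$ we mean a pair $(\X,\Y)$ of strictly full triangulated subcategories such that $\Hom(\X,\Y)=0$ and every object $T$ lies in a triangle $X\to T\to Y\to X[1]$ with $X\in\X$, $Y\in\Y$. We use the following facts \cite{BK}. The triangle is functorial in $T$, and $\X\simeq\mathcal T/\Y$, $\Y\simeq\mathcal T/\X$. A triangulated subcategory is the first (second) member of a torsion pair if and only if its inclusion has a right (left) adjoint. Finally, triangulated subcategories $\X$, $\Y$ with $\Hom(\X,\Y)=0$ form a torsion pair as soon as they generate $\mathcal T$.

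Let $(\Lambda,\id)$ be a gluing. Strong idempotence is a left-right symmetric condition, and it means that the minimal projective resolution of ${}_\Lambda\id$ lies in $\mathrm{add}\,\Lambda e$ (\cite{APT}, Theorem 2.1$'$). In particular it holds for idempotent ideals which are projective on one side. It gives a recollement of unbounded derived module categories \cite{CPS}, with adjoint triples
$$(i^*,i_*,i^!)=(\Delta\otimes^{\mathbf L}_\Lambda-,\ \mathrm{restriction},\ \RHom_\Lambda(\Delta,-)),$$
$$(j_!,j^*,j_*)=(\Lambda e\otimes^{\mathbf L}_\Gamma-,\ e\Lambda\otimes_\Lambda-,\ \RHom_\Gamma(e\Lambda,-)).$$
Thus $i_*$, $j_!$, $j_*$ are fully faithful, $j^*i_*=0$, and there are functorial triangles
\begin{equation}\label{tri}
j_!j^*X\to X\to i_*i^*X\to\ ,\qquad i_*i^!X\to X\to j_*j^*X\to\ .
\end{equation}
We consider the following conditions, the first of which is used in \cite{Q} to bound the selfinjective dimension.
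\begin{itemize}
\item[$\Hl$] $\RHom_\Lambda(\Delta,\Lambda)$ is a perfect complex of left $\Delta$-modules.
\item[$\Hr$] $\RHom_{\Lambda^{op}}(\Delta,\Lambda)$ is a perfect complex of right $\Delta$-modules.
\end{itemize}
Both hold if $\gld\Delta<\infty$. The next proposition collects standard facts, see \cite{AKLY}.

\begin{pro}\label{functors}
For a gluing, the six functors restrict to the categories $\D(-)$, and the following statements hold.
\begin{itemize}
\item[(a)] The functors $i^*,i_*,j_!,j^*$ preserve perfect complexes. The induced functors $j_!:\Sg(\Gamma)\to\Sg(\Lambda)$ and $i_*:\Sg(\Delta)\to\Sg(\Lambda)$ are fully faithful, and their images, in this order, form a torsion pair.
\item[(b)] Under $\Hl$, the functors $i^!$ and $j_*$ preserve perfect complexes, and $i_*:\Sg(\Delta)\to\Sg(\Lambda)$ has a right adjoint.
\item[(c)] Under $\Hr$, the functor $j_!:\D(\Gamma)\to\D(\Lambda)$ has a left adjoint which preserves perfect complexes, and $j_!:\Sg(\Gamma)\to\Sg(\Lambda)$ has a left adjoint.
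\end{itemize}
\end{pro}
\begin{proof}
Since $\id$ has a finite resolution in $\mathrm{add}\,\Lambda e$, the $\Gamma$-module $e\Lambda=e\id$ has finite projective dimension. By symmetry so does the right $\Gamma$-module $\Lambda e$. Together with $r,s<\infty$, this proves the assertion on $\D(-)$ and the first sentence of (a). An adjoint pair preserving perfect complexes induces an adjoint pair on singularity categories, with the induced unit and counit. So the rest of (a) follows from \eqref{tri}. So does (b), by taking $X=\Lambda e$ in the second triangle.

For (c), let $J$ be the functor $j_*$ of the gluing $(\Lambda^{op},\id)$. It commutes with coproducts because $\Lambda e$ is perfect over $\Gamma^{op}$. By Brown representability it has a right adjoint $J'$. We have $H_n(J'X)=\Hom(J\Gamma[n],X)$, and $J\Gamma$ is perfect by (b). So $J'$ restricts to the categories $\D(-)$. As $j_!\simeq DJD$, the functor $L=DJ'D$ is left adjoint to $j_!$. Finally $L\Lambda$ is perfect, since $\Hom(L\Lambda,S[n])=H_{-n}(j_!S)=0$ for all simple $S$ and all $n>0$.
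\end{proof}

To obtain uniform bounds we treat infinitely many modules at once. The category $(\modu A)^{\N}$ of sequences of modules is abelian with enough projectives. Let $\hat\D(A)$ be its bounded derived category and $\hat\Sg(A)$ its singularity category. Taking projective resolutions identifies $\hat\D(A)$ with the full subcategory of $\D(A)^{\N}$ formed by the sequences $X=(X(\nu))_\nu$ whose homologies lie in a common bounded range of degrees. There is a canonical triangle functor
$$q=q_A:\hat\Sg(A)\longrightarrow\Sg(A)^{\N},$$
and \eqref{colim} becomes
\begin{equation}\label{hatcolim}
\Hom_{\hat\Sg(A)}(X,Y)=\varinjlim_n\prod_\nu\sHom(\Omega^nX(\nu),\Omega^nY(\nu)).
\end{equation}
In particular, endomorphism rings in $\hat\Sg(A)$ have stable range one. We say that $q$ {\it separates objects} if $qX\simeq qY$ implies $X\simeq Y$.

\begin{lem}\label{sep}
The functor $q_A$ separates objects if and only if $\phd A<\infty$. In this case it is faithful.
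\end{lem}
\begin{proof}
Let $d=\phd A<\infty$ and $qX\simeq qY$. After a shift we may assume that $X$ and $Y$ are sequences of modules. Then $\Omega^dX(\nu)$ and $\Omega^dY(\nu)$ are stably isomorphic for all $\nu$, so $X\simeq Y$. Next, any morphism killed by $q$ is isomorphic to the image of a morphism $f:X\to Y[1]$ of $\hat\D(A)$. Lemma \ref{kill} applies to all $f(\nu)$ with the same $m$. So $f$ factors through the perfect object $Y_{<m+d}[1]$ and vanishes in $\hat\Sg(A)$.

If $\phd A=\infty$, choose modules $X(\nu)$, $Y(\nu)$ which are isomorphic in $\Sg(A)$ and whose $\nu$th syzygies are not stably isomorphic. Then $qX\simeq qY$, but $X\not\simeq Y$ by \eqref{hatcolim}.
\end{proof}

For a complex $X$ and a sequence $\mathbf m=(m_\nu)$ of nonnegative integers, we call the sequence of direct sums $X^{\mathbf m}=(X^{m_\nu})_\nu$ a {\it multiple} of $X$. This defines triangle functors $(-)^{\mathbf m}:\Sg(A)\to\hat\Sg(A)$. The radical filtration shows that $\hat\D(A)$ is generated, as a triangulated category, by the multiples of the simple modules. Its perfect objects are generated by the multiples of the indecomposable projectives. For a triangulated subcategory $\X$ of $\Sg(A)$, let $\hat\X$ be the triangulated subcategory of $\hat\Sg(A)$ generated by the multiples of objects of $\X$. Clearly $q\hat\X\subseteq\X^{\N}$.

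\begin{lem}\label{hat}
Let $\X$, $\Y$ be triangulated subcategories of $\Sg(\Lambda)$.
\begin{itemize}
\item[(a)] If $(\X,\Y)$ is a torsion pair, then $(\hat\X,\hat\Y)$ is a torsion pair in $\hat\Sg(\Lambda)$.
\item[(b)] If $\X$ is Hom-finite, then $q$ is fully faithful on $\hat\X$.
\item[(c)] Let $F:\D(A)\to\D(\Lambda)$ be a triangle functor which preserves perfect complexes and induces an equivalence $\Sg(A)\to\X$. Then it induces an equivalence $\hat F:\hat\Sg(A)\to\hat\X$ with $q_\Lambda\hat F=F^{\N}q_A$.
\end{itemize}
\end{lem}
\begin{proof}
Given $\mathbf m$ and $\mathbf m'$, let $\Pi=\prod_\nu\mathrm{Mat}_{m'_\nu\times m_\nu}(R)$. The $R$-modules $\sHom(\Omega^nX,\Omega^nY)$ are finitely presented, so tensoring with them commutes with products. Hence \eqref{hatcolim} gives
\begin{equation}\label{tensor}
\Hom_{\hat\Sg}(X^{\mathbf m},Y^{\mathbf m'})\simeq\varinjlim_n\big(\sHom(\Omega^nX,\Omega^nY)\otimes_R\Pi\big)\simeq\Hom_{\Sg}(X,Y)\otimes_R\Pi .
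\end{equation}
Here $\alpha\otimes\lambda$ corresponds to the map $X^{\mathbf m}\to X^{\mathbf m'}$ given by the scalar matrices $\lambda$, followed by $\alpha^{\mathbf m'}$.

(a) By \eqref{tensor} we have $\Hom(\hat\X,\hat\Y)=0$. Every multiple is an extension of an object of $\hat\Y$ by an object of $\hat\X$, so these subcategories generate $\hat\Sg(\Lambda)$.

(b) If $\Hom_\Sg(X,Y)$ has finite length, then tensoring with it commutes with products as well. So $q$ is fully faithful on the multiples of objects of $\X$. This class is closed under shifts, and the five lemma extends the conclusion to $\hat\X$.

(c) Applied termwise, $F$ sends $X^{\mathbf m}$ to $(FX)^{\mathbf m}$. By the description of generators above, it maps $\hat\D(A)$ into $\hat\D(\Lambda)$ and preserves perfect objects. So $\hat F$ is defined. Under \eqref{tensor} it acts as $F\otimes1_\Pi$. Hence it is fully faithful on multiples, and therefore on $\hat\Sg(A)$. Its essential image is then the triangulated subcategory generated by the $(FX)^{\mathbf m}$, which is $\hat\X$.
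\end{proof}

\section{Main results}

Our first theorem involves no idempotent. It applies to any recollement of bounded derived categories which induces a recollement of singularity categories.

\begin{teo}\label{general}
Let $F:\D(A)\to\D(\Lambda)$ be a triangle functor which preserves perfect complexes and induces a fully faithful functor $\Sg(A)\to\Sg(\Lambda)$, with essential image $\X$.
\begin{itemize}
\item[(a)] If $\phd\Lambda$ is finite, so is $\phd A$.
\item[(b)] The converse holds if the inclusion of $\X$ has a left and a right adjoint and $\Sg(\Lambda)/\X$ is Hom-finite.
\end{itemize}
\end{teo}
\begin{proof}
Part (a) follows from Lemmas \ref{sep} and \ref{hat}(c).

For (b), let $\phd A<\infty$ and $q=q_\Lambda$. By the same lemmas, the restriction of $q$ to $\hat\X$ is faithful and separates objects. There are torsion pairs $(\U,\X)$ and $(\X,\Y)$ in $\Sg(\Lambda)$, with $\U$ Hom-finite. By Lemma \ref{hat}, $(\hat\U,\hat\X)$ and $(\hat\X,\hat\Y)$ are torsion pairs and $q$ is fully faithful on $\hat\U$. We must show that $q$ separates objects.

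Let $qX\simeq qX'$, and take triangles
$$V\xrightarrow{\xi}U\to X\to V[1],\qquad V'\xrightarrow{\xi'}U'\to X'\to V'[1]$$
with $U,U'\in\hat\U$ and $V,V'\in\hat\X$. Their images under $q$ are the triangles attached to the torsion pair $(\U^{\N},\X^{\N})$. So there are isomorphisms $a:qU\to qU'$ and $b:qV\to qV'$ with $a\,q(\xi)=q(\xi')\,b$. In particular $V\simeq V'$. Since $a$ lifts to an isomorphism $U\to U'$, we may assume that $U=U'$ and $a=1$.

The isomorphism $b$ need not lift, and we look for a substitute. Take a triangle $K\xrightarrow{\varepsilon}U\to Y\to K[1]$ with $K\in\hat\X$ and $Y\in\hat\Y$. Then $\xi=\varepsilon f$ and $\xi'=\varepsilon f'$ for morphisms $f:V\to K$ and $f':V'\to K$. Since $\Hom(qV,qY[-1])=0$, we get $q(f)=q(f')\,b$. Let $\pi:K\to\mathrm{Cone}(f')$ be the canonical map. Then $\pi f$ is a morphism of $\hat\X$ with $q(\pi f)=0$, so $\pi f=0$. Thus $f$ factors through $f'$, and by symmetry $f'$ factors through $f$. Lemma \ref{unit} gives an isomorphism $u$ with $f=f'u$. Hence $\xi=\xi'u$, and $X\simeq X'$.
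\end{proof}

The case $A=0$ extends the known finiteness for Gorenstein algebras \cite{LM}.

\begin{cor}
If $\Sg(\Lambda)$ is Hom-finite, then $\phd\Lambda<\infty$.
\end{cor}

\begin{teo}\label{main}
Let $(\Lambda,\id)$ be a gluing with corner $\Gamma$ and factor $\Delta$.
\begin{itemize}
\item[(a)] Assume that $\Sg(\Gamma)$ is Hom-finite and that $i_*:\Sg(\Delta)\to\Sg(\Lambda)$ has a right adjoint. Then $\phd\Lambda<\infty$ if and only if $\phd\Delta<\infty$.
\item[(b)] Assume that $\Sg(\Delta)$ is Hom-finite and that $j_!:\Sg(\Gamma)\to\Sg(\Lambda)$ has a left adjoint. Then $\phd\Lambda<\infty$ if and only if $\phd\Gamma<\infty$.
\end{itemize}
The adjoint in {\rm (a)} exists if $\gld\Gamma<\infty$ or if $\Hl$ holds. The adjoint in {\rm (b)} exists if $\gld\Delta<\infty$ or if $\Hr$ holds.
\end{teo}
\begin{proof}
By Proposition \ref{functors}(a), the embedding $i_*$ has a left adjoint and quotient $\Sg(\Gamma)$, while $j_!$ has a right adjoint and quotient $\Sg(\Delta)$. So Theorem \ref{general} applies. If the quotient is zero, the embedding is an equivalence. The remaining assertions are Proposition \ref{functors}(b) and (c).
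\end{proof}

Recall that an algebra is {\it Gorenstein} if it has finite selfinjective dimension on both sides. For such algebras the argument can be made quantitative.

\begin{teo}\label{bounds}
Let $(\Lambda,\id)$ be a gluing.
\begin{itemize}
\item[(a)] If $\Gamma$ is Gorenstein and $\Hl$ holds, then $\pd j_*\Gamma$ is finite and
$$\phd\Lambda\leq\max\{\phd\Gamma+\pd j_*\Gamma,\ \phd\Delta+r\}.$$
\item[(b)] If $\Delta$ is Gorenstein and $\Hr$ holds, then
$$\phd\Lambda\leq\max\{\phd\Gamma,\ \phd\Delta+r+s\}.$$
\end{itemize}
\end{teo}
\begin{proof}
Let $C$ be the algebra assumed Gorenstein and $A$ the other one. Put $(F,F',G,G')=(i_*,i^!,j_*,j^*)$ and $v=0$ in case (a), and $(F,F',G,G')=(j_!,j^*,i_*,i^*)$ and $v=s$ in case (b). By Proposition \ref{functors}, $F$ has a left adjoint $L$, and these five functors preserve perfect complexes. We may assume $d=\phd A<\infty$. The claimed bound is
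$$n=\max\{d+\pd FA,\ \phd C+v+\pd GC\}.$$

Let $X$, $X'$ be modules which are isomorphic in $\Sg(\Lambda)$. By \eqref{tri} there is a triangle
$$FW\to X\to GV\xrightarrow{\xi}FW[1],$$
where $W=F'X$ and $V=G'X$ satisfy $h(W)\leq0$ and $h(V)\leq v$. We use primes for the same data attached to $X'$. By functoriality there are isomorphisms $a:W\to W'$ in $\Sg(A)$ and $b:V\to V'$ in $\Sg(C)$ with $F(a)[1]\,\xi=\xi'\,G(b)$.

We first replace $V$ and $V'$ by one complex. Write $b=p'p^{-1}$, where $p:V_1\to V$ and $p':V_1\to V'$ have perfect cones. Injective $C$-modules are perfect. So we may replace $V_1$ by the subcomplex of an injective resolution formed by the terms of degree $\leq-l$, for any $l$. Dévissage gives $h(LGV_1)\leq h(V_1)+\max_S h(LGS)$, with $S$ running over the simple $C$-modules. We may thus assume that $h(V_1)<0$ and that $T=LGV_1$ satisfies $h(T)\leq0$. The cones of $p$ and $p'$ are now perfect with $h\leq v$, so their projective dimensions are at most $v+\phd C$.

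Let $f:T\to W[1]$ and $f':T\to W'[1]$ be adjoint to $\xi G(p)$ and $\xi'G(p')$, and let $\bar f$, $\bar f'$ be their composites with the projections onto $W_{\geq d}[1]$, $W'_{\geq d}[1]$. The modules $\Omega^dW$ and $\Omega^dW'$ are stably isomorphic. After adding contractible summands to $W$ and $W'$, we may therefore assume $W_{\geq d}\simeq W'_{\geq d}$ in $\D(A)$.

Take a triangle $W\to E\xrightarrow{g}T\xrightarrow{f}W[1]$. Then $h(E)\leq0$, and $f'g=a[1]fg=0$ in $\Sg(A)$. By Lemma \ref{kill} we have $\bar f'g=0$, so $\bar f'$ factors through $f$. Since $\Hom(W_{<d},W'_{\geq d})=0$, it factors through $\bar f$. By symmetry $\bar f$ factors through $\bar f'$. By the dual of Lemma \ref{unit}, $\bar f'=u\bar f$ for an isomorphism $u$. Consequently the morphisms $GV_1\to F(W_{\geq d})[1]$ and $GV_1\to F(W'_{\geq d})[1]$ adjoint to $\bar f$ and $\bar f'$ have isomorphic cocones $Z$ and $Z'$.

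Let $Y$ be the cocone of $\xi G(p)$. The octahedral axiom gives morphisms $Y\to X$ and $Y\to Z$ with cones $G(\mathrm{Cone}(p))$ and $F(W_{<d})[1]$. Both cones have projective dimension at most $n$. By \eqref{cone}, $\Omega^nX$ is stably isomorphic to $\Omega^nZ$, and likewise $\Omega^nX'$ to $\Omega^nZ'$. Hence $\phd\Lambda\leq n$.
\end{proof}

Consider now $\Lambda=\tri AMB$, with diagonal idempotents $e_1$, $e_2$, where $M$ is a nonzero $B$-$A$-bimodule of finite projective dimension on both sides. The ideal $\Lambda e_2\Lambda=e_2\Lambda$ gives a gluing with corner $B$, factor $A$, $s=0$ and $r=\pd({}_BM)+1$. It satisfies $\Hr$, because the complex in that condition is the right $A$-module $\Lambda e_1=A\oplus M$. Symmetrically, $\Lambda e_1\Lambda=\Lambda e_1$ gives a gluing with corner $A$ and factor $B$ which satisfies $\Hl$.

\begin{cor}\label{triangular}
Let $\Lambda=\tri AMB$ be as above. If $\Sg(A)$ is Hom-finite, then $\phd\Lambda<\infty$ if and only if $\phd B<\infty$. If $A$ is Gorenstein, then
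$$\phd B\leq\phd\Lambda\leq\max\{\phd B,\ \phd A+\pd({}_BM)+1\}.$$
\end{cor}
\begin{proof}
Apply Theorems \ref{main}(b) and \ref{bounds}(b) to $e_2$. The lower bound holds because $B$-modules have the same projective resolutions over $B$ and over $\Lambda$.
\end{proof}

If $A=M=B$ has finite global dimension $d$, then $\phd\Lambda=\gld\Lambda=d+1$. So both bounds of Theorem \ref{bounds} are attained, with $e_1$ and $e_2$ respectively.

\medskip

In the rest of the paper we show that the hypotheses of Theorem \ref{main} are needed. Let $\Lambda=\tri AMB$ with $M$ arbitrary. For complexes $U$ and $W$ of projective modules over $A$ and $B$, put $U^{(1)}=\Lambda e_1\otimes_AU$ and $W^{(2)}=\Lambda e_2\otimes_BW$. These functors are fully faithful on homotopy categories, where moreover
\begin{equation}\label{homs}
\Hom(U^{(1)},W^{(2)})=0,\qquad\Hom(W^{(2)},U^{(1)})=\Hom(W,M\otimes_AU).
\end{equation}
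We begin with Hom-finiteness. The idea of storing arbitrarily many syzygies in a single module comes from Hanson and Igusa \cite{HI}.

\begin{teo}\label{conv1}
Let $C$ be a finite dimensional algebra over a field $k$, and let $N$ be the kernel of the multiplication $C\otimes_kC\to C$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Sg(C)$ is Hom-finite.
\item[(b)] $\phd\Lambda<\infty$ for every gluing with $\Hl$, $\Gamma\simeq C$ and $\phd\Delta<\infty$.
\item[(c)] $\phd\Lambda<\infty$ for every gluing with $\Hr$, $\Delta\simeq C$ and $\phd\Gamma<\infty$.
\item[(d)] The algebra $\Lambda_C=\tri C{C\oplus N}C$ has finite $\phi$ dimension.
\end{itemize}
\end{teo}
\begin{proof}
By Theorem \ref{main}, (a) implies (b) and (c). Either of these, applied to $C\times k$, gives $\phd C<\infty$. It then applies to $\Lambda_C$, because $M=C\oplus N$ is projective on both sides. This gives (d).

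Assume that $d=\phd\Lambda_C<\infty$. Write $N^i$ for the $i$th power of the functor $N\otimes_C-$, which is exact and preserves projectives. The sequences $0\to NX\to C\otimes_kX\to X\to0$ show that $N$ is a syzygy functor, so it induces the equivalence $[-1]$ on $\Sg(C)$. Let $X$, $Y$ be $C$-modules with projective resolutions $P$, $Q$. We prove that every $\theta\in\Hom_{\Sg(C)}(X,Y)$ is represented, in the sense of \eqref{colim}, by an element of the finite dimensional space $\Hom(P,Q_{\geq d+1})$. This implies (a). Maps of complexes are taken up to homotopy, and $p$ denotes any projection onto a truncation.

By \eqref{colim}, for some $n\geq1$ the morphism $N^n\theta$ comes from a chain map $g:N^nP\to N^nQ$. Put
$$U=\bigoplus_{i=0}^{n-1}N^iP,\qquad W=\bigoplus_{i=1}^{n}N^iP,\qquad U'=\bigoplus_{i=0}^{n}N^iQ,\qquad W'=\bigoplus_{i=1}^{n}N^iQ.$$
Define $u:W\to M\otimes U=U\oplus NU$ and $u':W'\to U'\oplus NU'$ by taking the identity between any two summands with the same total exponent of $N$, and zero between all others. Let $\gamma:W\to U'\oplus NU'$ have a single nonzero component, namely $g:N^nP\to N^nQ\subseteq U'$. By \eqref{homs} these are maps of complexes over $\Lambda_C$. The cones $Z$ of $u$ and $Z'$ of $u'$ satisfy $h(Z),h(Z')\leq1$. Let $f$ be the composite
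$$Z\to W^{(2)}[1]\xrightarrow{\gamma[1]}U'^{(1)}[1]\to Z'[1],$$
and let $f_c$ be its composite with $Z'[1]\to Z'_{\geq c}[1]$.

The complex $Z'_{\geq c}$ is the cone of the map $u'_c:W'_{\geq c-1}\to M\otimes U'_{\geq c}$ induced by $u'$. Now $f_c=0$ if and only if the map $W^{(2)}\to Z'_{\geq c}$ given by $p\gamma$ extends along $u$ to $U^{(1)}$. By \eqref{homs}, every map $U^{(1)}\to Z'_{\geq c}$ factors through $(U'_{\geq c})^{(1)}$. So $f_c=0$ if and only if
\begin{equation}\label{syl}
p\gamma=u'_c\,\beta-(M\otimes\alpha)\,u\quad\text{for some }\alpha:U\to U'_{\geq c},\ \ \beta:W\to W'_{\geq c-1}.
\end{equation}
Let $\alpha_i$, $\beta_i$ be the components of $\alpha$, $\beta$ between the summands of exponent $i$. The components of \eqref{syl} which preserve the exponent are
$$p\beta_i=\alpha_i\ \ (1\leq i<n),\qquad p\beta_n=pg,\qquad p\beta_i=N\alpha_{i-1}\ \ (1\leq i\leq n).$$

For large $c$, the morphism $\theta$ is represented by a map $a:P\to Q_{\geq c-1}$ with $N^na=pg$. Then $\alpha_i=pN^ia$ and $\beta_i=N^ia$, with all other components zero, solve \eqref{syl}. So $f$ vanishes in $\Sg(\Lambda_C)$. By Lemma \ref{kill}, \eqref{syl} has a solution for $c=d+1$. For this solution $pg=N^n\alpha_0$. As $N^n$ is faithful on $\Sg(C)$, the map $\alpha_0:P\to Q_{\geq d+1}$ represents $\theta$.
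\end{proof}

\begin{ex}\label{radtwo}
Let $C=k[x,y]/(x,y)^2$. Minimal syzygies are semisimple and $\Omega k=k^2$, so $\phd C\leq1$. By \eqref{colim}, $\End_{\Sg(C)}(k)=\varinjlim M_{2^n}(k)$ is infinite dimensional. Hence $\phd\Lambda_C=\infty$, although the bimodule is projective on both sides.

This contradicts the upper bound in Section 4 of \cite{LV}. The direct sum formula for syzygies recalled in Section 2 of that paper also fails. Indeed, for $E=k[x]/(x^2)$, the $\tri EEE$-module given by the identity $k\to k$ is indecomposable and is its own syzygy.
\end{ex}

Finally we drop the adjoint. For an algebra homomorphism $\rho:\Delta\to\Gamma$ put $\Lambda_\rho=\tri\Delta\Gamma\Gamma$. The ideal $\Lambda_\rho e_2\Lambda_\rho$ is projective on both sides, and it gives a gluing with corner $\Gamma$, factor $\Delta$, $r=1$ and $s=0$. A $\Lambda_\rho$-module is a $\Delta$-linear map $f:V\to W$ from a $\Delta$-module to a $\Gamma$-module. Let $t_\Gamma(f)\in\N\cup\{\infty\}$ be the least $n$ such that $f$ factors in $\D(\Delta)$ through $W_{<n}\to W$, where $W$ is resolved by projective $\Gamma$-modules.

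Given a further homomorphism $\Gamma\to\Gamma'$, a $\Gamma'$-module $W'$ and a $\Gamma$-linear map $g:W\to W'$, we have
\begin{equation}\label{mono}
t_{\Gamma'}(gf)\leq t_\Gamma(f),
\end{equation}
because $g$ lifts to the resolutions. In particular $t_\Gamma(f)$ does not depend on the resolution chosen.

\begin{lem}\label{time}
If $t_\Gamma(f)$ is finite, then $t_\Gamma(f)\leq\phd\Lambda_\rho$.
\end{lem}
\begin{proof}
Let $P$ be a projective resolution of $V$ over $\Delta$. The $\Lambda_\rho$-module $\tilde V=(V\to0)$ is resolved by the cone of $(\Gamma\otimes_\Delta P)^{(2)}\to P^{(1)}$. By \eqref{homs} there are isomorphisms
$$\Hom(\tilde V,Y^{(2)}[1])\simeq\Hom(\Gamma\otimes_\Delta P,Y)\simeq\Hom_{\D(\Delta)}(V,Y),$$
natural in $Y\in\D(\Gamma)$. So $f$ corresponds to a morphism $\tilde V\to W^{(2)}[1]$, whose composite with the projection onto $(W^{(2)})_{\geq n}[1]$ vanishes exactly when $t_\Gamma(f)\leq n$. Now apply Lemma \ref{kill} with $m=0$.
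\end{proof}

We write $T(C)=C\ltimes DC$ for the trivial extension of $C$, a selfinjective algebra. The idea behind the next proof is Happel's embedding of the derived category in the stable category of the repetitive algebra \cite{H1}.

\begin{pro}\label{corner}
If $\gld C=\infty$ and $\rho:T(C)\to C$ is the projection, then $\phd\Lambda_\rho=\infty$.
\end{pro}
\begin{proof}
Let $W$ be a $C$-module of infinite projective dimension, let $n\geq1$, and let $W_{<n}\to I$ be an injective resolution over $T=T(C)$. The terms of $I$ of degree $\leq0$ form a subcomplex quasi-isomorphic to a $T$-module $V$. The quotient $I'$ is a bounded complex of projective $T$-modules. So there is a triangle $V\to W_{<n}\to I'\to V[1]$. The composite $f:V\to W_{<n}\to W$ satisfies $t_C(f)\leq n$. By Lemma \ref{time} it suffices to prove equality.

Suppose that $c=t_C(f)<n$. Then the composite $g:W_{<n}\to W\to W_{\geq c}$ vanishes on $V$. So in $\D(T)$ it is a composite of chain maps $W_{<n}\to I'\to W_{\geq c}$. In a projective $T$-module $P$, the elements killed by $DC$ are those of $DC\cdot P$, since $DC$ is faithful over $C$. Thus the first map lands in $DC\cdot I'$, which the second map kills. So $g=0$ in $\D(T)$, and by restriction along $C\subseteq T$ also in $\D(C)$.

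It follows that $W\to W_{\geq c}$ factors through $W_{\geq n}$. But $\Hom(W_{\geq n},W_{\geq c})=\Ext^{c-n}_C(\Omega^nW,\Omega^cW)=0$. Hence $W$ is a summand of the perfect complex $W_{<c}$, a contradiction.
\end{proof}

To place $C$ as the factor we use the degeneration of $C$ to its associated graded algebra.

\begin{pro}\label{factor}
If $\gld C=\infty$, there is a homomorphism $\rho$ from $C$ to a selfinjective algebra such that $\phd\Lambda_\rho=\infty$.
\end{pro}
\begin{proof}
Let $J$ be the radical of $C$, with $J^i=C$ for $i\leq0$. The extended Rees ring $S=\bigoplus_{i\in\mathbb Z}J^{-i}x^i\subseteq C[x,x^{-1}]$ is finite over $R[x]$, hence noetherian. We call the degree in $x$ the {\it weight}. The ring $\bar S=S/xS$ is an artin algebra living in weights $\leq0$, and its radical is its part of negative weight. Let $V$ be a simple $C$-module of infinite projective dimension. Reduction of coefficients $S\to(C/J)[x]$ makes $V[x]$ a graded $S$-module.

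There is a resolution $P\to V[x]$ by finitely generated graded projective $S$-modules such that $P_j/xP_j$ lives in weights $\leq-j$. Indeed, let $K$ be a finitely generated graded module on which $x$ is injective, with $K/xK$ in weights $\leq-j$. Idempotents lift from $C/J$ to $C$, so the graded projective cover of $K/xK$ over $\bar S$ lifts to a map $P_j\to K$. This map is onto by the graded Nakayama lemma. Its kernel $K'$ satisfies $K'/xK'\subseteq\mathrm{rad}(P_j/xP_j)$, which lives in weights $\leq-j-1$, and we continue with $K'$.

For $m\geq1$, the complex $Q=P/x^mP$ is a projective resolution of $W=V[x]/x^mV[x]$ over $S/x^mS$. Let $f_m:V\to W$ be the inclusion of the part of weight zero. It is $C$-linear and has the following two properties.
\begin{itemize}
\item[(i)] $f_m$ factors in $\D(C)$ through $Q_{<m}\to W$.
\item[(ii)] $t_{S/x^mS}(f_m)$ tends to infinity with $m$.
\end{itemize}
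For (i), note that $Q_j$ lives in weights $\leq m-1-j$. So the weight zero part of $Q$, which is quasi-isomorphic to $V$, is contained in $Q_{<m}$.

For (ii), fix $c$. For large $m$ the complexes $P_{<c}$ and $Q_{<c}$ have the same weight zero part $E$. If $t_{S/x^mS}(f_m)\leq c$ for such an $m$, then by projecting on weight zero we see that $1_V$ factors in $\D(C)$ through $E\to V$. Setting $x=1$ gives compatible maps $S\to C$ and $V[x]\to V$, and so a factorization $E\to C\otimes_SP_{<c}\to V$. Thus $V$ is a summand of a perfect complex, a contradiction.

Next we replace the algebras $S/x^mS$ by a single one. Write $S^{\leq i}$ for the part of $S$ of weight at most $i$, and consider the artin algebra
$$\Sigma=\begin{pmatrix}S^{\leq0}&S^{\leq-1}\\S^{\leq1}&S^{\leq0}\end{pmatrix}\subseteq M_2(S),$$
which contains $C$ diagonally. For an $S$-module $Y$, the columns $Y^2$ form a $\Sigma$-module. Multiplication by $x$ embeds the second column of $\Sigma$ in the first, with cokernel $\bar S^2$. Hence $\bar S^2$, and then also $(S/x^mS)^2$, has projective dimension at most one over $\Sigma$. So $(Q_{<m})^2$ is perfect over $\Sigma$, and its map to $W^2$ factors through a bounded truncation of a $\Sigma$-projective resolution. By (i), the map $g_m=f_m\oplus f_m:V^2\to W^2$ has $t_\Sigma(g_m)<\infty$. On the other hand, \eqref{mono} gives
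$$t_\Sigma(g_m)\geq t_{M_2(S/x^mS)}(g_m)=t_{S/x^mS}(f_m).$$

Finally let $\rho$ be the inclusion of $C$ in $\Gamma=T(\Sigma)$. The natural composites $\Sigma\to\Gamma\to\Sigma$ and $W^2\xrightarrow{\iota}\Gamma\otimes_\Sigma W^2\to W^2$ are identities. Using \eqref{mono} twice, we get $t_\Gamma(\iota g_m)=t_\Sigma(g_m)$. These numbers are finite, and unbounded by (ii). Lemma \ref{time} ends the proof.
\end{proof}

Theorem \ref{main} and the last two propositions give our second converse.

\begin{teo}\label{conv2}
The following are equivalent for an artin algebra $C$.
\begin{itemize}
\item[(a)] $\gld C<\infty$.
\item[(b)] $\phd\Lambda<\infty$ for every gluing with $\Gamma\simeq C$ and $\phd\Delta<\infty$.
\item[(c)] $\phd\Lambda<\infty$ for every gluing with $\Delta\simeq C$ and $\phd\Gamma<\infty$.
\end{itemize}
In {\rm (b)} and {\rm (c)} it suffices to consider gluings in which $\id$ is projective on both sides and the other algebra is selfinjective.
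\end{teo}

In small cases the failure can be seen by computing syzygies directly.

\begin{ex}\label{eight}
Let $k$ be any field, $\Delta=k\langle x,y\rangle/(x^2,y^2,xy+yx)$, $\Gamma=\Delta/(y)$ and $\Lambda=\tri\Delta\Gamma\Gamma$. Then $\Lambda$ has dimension eight, and its indecomposable projectives are $\Delta\to\Gamma$ and $0\to\Gamma$. Both $\Delta$ and $\Gamma$ are selfinjective, so the right side of \eqref{qin} is $1$.

Fix $n\geq1$, let $1\leq i\leq n$, and read generators with index $0$ as zero. Let $V$ be the $\Delta$-module with generators $u_i$ and relations $yu_i=xu_{i-1}$. It has dimension $2n$. Let $W$ be the $\Gamma$-module with generators $g_i$, $w$ and the single relation $xw=0$. For $j\geq1$ consider the $\Lambda$-module
$$X_j=(V\to W),\qquad u_i\mapsto xg_{i-1}+\delta_{ij}w.$$
It is a quotient of the projective module
$$\bigoplus_i\Delta a_i\longrightarrow\bigoplus_i\Gamma\bar a_i\oplus\bigoplus_i\Gamma b_i\oplus\Gamma c,\qquad a_i\mapsto\bar a_i,$$
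by means of $a_i\mapsto u_i$, $b_i\mapsto g_i$, $c\mapsto w$. The two components of the kernel are copies of $V$ and $W$, with generators
$$u_i'=xa_{i-1}-ya_i,\qquad g_i'=\bar a_i-xb_{i-1}-\delta_{ij}c,\qquad w'=xc.$$
The structure map sends $u'_i$ to $x\bar a_{i-1}=xg'_{i-1}+\delta_{i,j+1}w'$. So $X_{j+1}$ is a syzygy of $X_j$, and $X_{n+2}=X_{n+1}$.

The structure map of $X_{n+1}$ lands in $\mathrm{rad}\,W$ and that of $X_n$ does not, so $X_n\not\simeq X_{n+1}$. These modules have the same dimension vector, and the dimension vectors of the two indecomposable projectives are linearly independent. Hence they are not stably isomorphic either. Therefore $[X_1]-[X_{n+1}]$ is killed by $\Omega^n$ but not by $\Omega^{n-1}$. Thus $\phi(X_1\oplus X_{n+1})\geq n$, and $\phd\Lambda=\infty$.
\end{ex}

\begin{rk}
Theorem \ref{main} pairs a Hom-finite $\Sg(\Gamma)$ with $\Hl$ and a Hom-finite $\Sg(\Delta)$ with $\Hr$. We have not determined what happens for the opposite pairing. In particular, we do not claim that the roles of $A$ and $B$ can be exchanged in Corollary \ref{triangular}.
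\end{rk}

\end{document}
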